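\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\def\K{{\mathbb K}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}
\def\bA{{\mathbb A}}\def\bL{{\mathbb L}}\def\bT{{\mathbb T}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\fm{{\mathfrak m}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\epsilon}\def\ka{\kappa}\def\la{\lambda}\def\si{\sigma}
\def\om{\omega}\def\Om{\Omega}\def\La{\Lambda}
\def\pd{\partial}\def\ti{\tilde}\def\ra{\rightarrow}
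\def\op{\oplus}\def\ot{\otimes}\def\ha{\tfrac12}\def\ts{\textstyle}
\def\an#1{\langle #1\rangle}
\begin{document}
\def\d{{\rm d}}

\title{A Lagrangian Neighbourhood Theorem for all nonpositive shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce and Safronov \cite{JoSa} found local models for Lagrangians $f:L\ra X$ in $k$-shifted symplectic derived schemes with $k<0$. These are only \'etale local if $k\equiv 2\bmod 4$. Their result for $k=0$ requires $X$ to be locally a cotangent bundle, and an obstruction class to vanish.

We remove these three restrictions, proving a Zariski local normal form for every Lagrangian and every $k\le 0$. The theorem extends to derived Artin stacks, smooth locally in general, and \'etale locally at points with reductive stabilizers. For $k=0$ our cdgas are completed along the classical truncation, so that every derived Lagrangian in a symplectic variety is Zariski locally the reduction of a smooth formal Lagrangian. For complex cotangent bundles we determine exactly when the completion can be avoided, and we give a cuspidal cubic for which it cannot.
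\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} introduced $k$-{\it shifted symplectic structures\/} $\om_X$ on derived schemes and stacks $X$, and {\it Lagrangian structures\/} $h_L$ on morphisms $f:L\ra X$. Each of these is an infinite sequence of forms given up to homotopy, and for calculations one wants to replace it locally by a single form written in coordinates. For $\om_X$ and $k<0$ this is done by the `Darboux Theorems' of Brav, Bussi and Joyce \cite{BBJ} and Bouaziz and Grojnowski \cite{BoGr}, and for stacks by Ben-Bassat, Brav, Bussi and Joyce \cite{BBBJ}.

For $h_L$ it is done by the `Lagrangian Neighbourhood Theorem' of Joyce and Safronov \cite[Th.~3.7]{JoSa}. Write $\de$ for the de Rham differential. Starting from a derived scheme $X$ with $k<0$, and coordinates in which $\om_X=\sum_j\de y_j\,\de x_j$, they find coordinates on $L$ in which
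\begin{equation}
h_L=\ts\sum_j\de v_j\,\de u_j,
\label{e11}
\end{equation}
apart from a quadratic term in the middle degree. Three cases are left out.
\begin{itemize}
\item[(1)] If $k\equiv 2\bmod 4$ then the coordinates $x_j,y_j$ exist only \'etale locally. A Zariski local model is asked for in \cite[Rem.~3.8]{JoSa}.
\item[(2)] If $k=0$ then $X$ is a symplectic variety, and in general the coordinates $x_j,y_j$ do not exist even \'etale locally.
\item[(3)] If $k=0$ and $X$ is a cotangent bundle, then \cite[Th.~3.11]{JoSa} applies only when a class in the first de Rham cohomology of $L$ vanishes locally.
\end{itemize}

The most general earlier results we know are due to Park \cite{Park}. He identifies exact Lagrangians in shifted critical loci with symplectic fibrations, and proves smooth and \'etale local structure theorems for negatively shifted symplectic fibrations of Artin stacks. This recovers the theorem of \cite{JoSa}, and extends it to stacks over such targets. In shift zero his methods need exact forms, and he suggests that without exactness there may be a structure theorem for $X$ in the formal neighbourhood of a point. Halpern-Leistner \cite{HaLe} gives \'etale local models for stacks with self-dual cotangent complex, which do not record a closed 2-form.

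Our main result, Theorem \ref{tmain}, is a Lagrangian Neighbourhood Theorem for all $k\le 0$ which assumes neither a polarization $x_j,y_j$ of $X$ nor exactness. For derived schemes it gives the normal form \eqref{e11} Zariski locally, again with a middle term for odd $k$, and so covers (1)--(3). For derived Artin stacks it gives the same normal form on smooth charts, and an equivariant normal form on \'etale charts at points with reductive stabilizers. On the way we show that at such a point a $0$-shifted symplectic stack, exact or not, is \'etale locally a Hamiltonian reduction (Theorem~\ref{tdarb}).

When $k=0$ we use cdgas $B$ which are complete along the ideal $\d B^{-1}$. Completion does not change $\Spec B$, so we still describe an actual open neighbourhood in $L$. Geometrically, any derived Lagrangian in any symplectic variety $X$ is Zariski locally the reduction of a smooth {\it formal\/} Lagrangian in $X\times T^*\bA^n$, and $n$ may be taken as small as the tangent complex allows (Corollary~\ref{czero}).

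One would like to delete the word `formal' here. We prove that this is impossible. For $X=T^*U$ over $\C$, Theorem \ref{talg} says that $L$ is locally a composition of smooth {\it algebraic\/} Lagrangian correspondences if and only if the class in (3) is locally pulled back from a smooth variety. Theorem \ref{tcusp} gives a cuspidal cubic, Lagrangian in $T^*\bA^1$, for which this fails on every \'etale neighbourhood of the cusp. We have no such criterion for general $X$. The range $k\le 0$ cannot be enlarged either (Remark~\ref{rmain}).

Our proof follows \cite{BBJ,JoSa} in first making $h_L$ strict and then reading coordinates off a primitive of it. For $k<0$ the first step is \cite[Prop.~4.1]{JoSa}, and our way of removing terms in $\de x_j$ is a version of \cite[\S 4.5]{JoSa}. There are two further ingredients. For $k=0$ we replace the vanishing of de Rham cohomology by a convergent iteration of the standard Euler homotopy. In place of a polarization of $X$, we thicken $L$ along a family of Lagrangian discs in the middle degree of $X$, which is allowed to vary over $L$. The resulting models are relatives of H\"ormander's generating families~\cite{Horm}.

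Section \ref{s2} contains background, \S\ref{s3} states the results, and \S\ref{s4} proves them.
\medskip

\noindent{\bf Conventions.} The field $\K$ is algebraically closed of characteristic zero. Derived schemes and derived Artin stacks are locally finitely presented over $\K$, and points are $\K$-points. Reductive groups need not be connected.

\section{Background material}
\label{s2}

The lemmas in this section are variants of known results, see \cite[\S 4]{BBJ}, \cite[\S 2]{BBBJ}, \cite[Th.~3.2]{JoSa} and \cite{Park}. We include proofs of the versions we need.

\subsection{Standard form cdgas and their completions}
\label{s21}

\begin{dfn}
\label{dstd}
Let $G$ be a reductive group, possibly trivial. A $G$-{\it cdga\/} is a cdga $(A,\d)$ in degrees $\le 0$ with a rational $G$-action and a fixed base point $p\in\Spec H^0(A)$. Write $\fm_p\subset A$ for the ideal of $p$, and $|a|$ for the degree of $a$.

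We say $A$ is of {\it standard form\/} if $A^0$ is smooth, $A$ is freely generated over $A^0$ by finitely many elements of negative degree, and $A$ has {\it coordinates}, that is, homogeneous elements spanning a subrepresentation whose de Rham differentials are a basis of $\Om^1_A$. The coordinates of negative degree then freely generate $A$ over $A^0$. Whenever coordinates are divided into families, each family is to span a subrepresentation. Write $T_pA$ for the dual of the complex $\Om^1_A|_p$. We call $A$ {\it minimal\/} if $\Om^1_A|_p$ has zero differential.

For $A$ of standard form let $\hat A^0$ be the completion of $A^0$ along $I=\d A^{-1}$, and put $\hat A=A\ot_{A^0}\hat A^0$ and $\Om^1_{\hat A}=\Om^1_A\ot_A\hat A$. We call such cdgas $\hat A$ {\it complete}, and define coordinates on them in the same way. The cohomology groups of $A$, and of each $\La^j\Om^1_A$, are finitely generated $A^0$-modules killed by $I$. As $\hat A^0$ is flat over $A^0$, completion does not change them. The $G$-finite vectors in $\hat A$ form a $G$-cdga equivalent to $A$, which we use to interpret $[\Spec\hat A/G]$.
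\end{dfn}

To {\it localize\/} is to invert an invariant element of $A^0$ which is nonzero at $p$, and then to complete again if necessary. By reductivity, any invariant open neighbourhood of $p$ contains a localization. So elements spanning a subrepresentation, with independent differentials at $p$, extend to coordinates after localizing.

\begin{lem}
\label{lsec}
Let $Y\ra V$ be a smooth equivariant morphism of affine $G$-schemes of finite type, $Z\subseteq V$ an invariant closed subscheme containing a fixed point $p$, and $s:Z\ra Y$ an equivariant section. After localizing $V$, there is an invariant affine subscheme $V'\subseteq Y$, \'etale over $V$, with $V'\times_VZ=s(Z)$.
\end{lem}

\begin{proof}
Choose a subrepresentation of the ideal of $s(Z)$ which maps isomorphically to $\Om^1_{Y/V}|_{s(p)}$. Its zero scheme contains $s(Z)$ and is \'etale over $V$ near $s(p)$. There $s(Z)$ is open in the preimage of $Z$. Now localize this zero scheme, and then~$V$.
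\end{proof}

If $V=\Spec A^0$ and $Z=\Spec H^0(A)$, then $A\ra A\ot_{A^0}{\mathcal O}(V')$ is a quasi-isomorphism of standard form cdgas with the same coordinates. Thus we may replace $V$ by $V'$, and assume that $s$ extends over $V$.

\begin{lem}
\label{lmin}
Let $A$ be a standard form $G$-cdga, $W\subseteq\Om^1_A|_p$ an invariant subcomplex, and $R$ a finitely presented $G$-cdga under $A$, with base point $q$ over $p$. After localizing, $R$ is equivalent under $A$ to a standard form $G$-cdga $B$ such that $W\ra\Om^1_B|_q$ is injective and its cokernel has zero differential.
\end{lem}

\begin{proof}
Adjoin to $A$ a representation in degree $0$, to get $B(0)\ra R$ surjective on $H^0$. Suppose the cone of $B(n)\ra R$ has cohomology in degrees $\le -n-1$. By \cite[Th.~7.4.3.1]{Luri}, the fibre at $q$ of its $H^{-n-1}$ is $H^{-n-1}(\bL_{R/B(n)}|_q)$. Lift this representation equivariantly to cocycles in the cone, adjoin it as generators of degree $-n-1$, and localize, to get $B(n+1)$. This kills $H^{-n-1}(\bL_{R/B(n)}|_q)$ and leaves the other cohomology groups unchanged. As $\bL_{R/B(0)}$ is perfect the process stops, and gives $B\simeq R$ of standard form with $\Om^1_A|_p\ra\Om^1_B|_q$ injective.

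Choose an invariant graded complement to the cocycles in $\Om^1_B|_q/W$, and lift a basis of it equivariantly to elements $e_i\in B^{<0}$. The differentials of the $e_i$ and $\d e_i$ at $q$ are independent modulo $W$, so after localizing these elements are among the coordinates. Then $B\ra B/(e_i,\d e_i)$ is a derived base change of the quasi-isomorphism $\K[e_i,\d e_i]\ra\K$, and its target is the required model.
\end{proof}

\subsection{Charts on derived schemes and stacks}
\label{s22}

\begin{dfn}
\label{dchart}
Let $f:L\ra X$ be a morphism, $\ell\in L$ and $o=f(\ell)$. We treat three situations together. Each has a homomorphism $\rho:H\ra G$ of reductive groups, and a notion of {\it chart\/} $[\Spec A/G]\ra X$ taking $p$ to $o$.
\begin{itemize}
\item[(S)] $L,X$ are derived schemes, and $H=G=1$. A chart is a Zariski open inclusion.
\item[(R)] $L,X$ are derived Artin stacks whose truncations are quasi-separated 1-stacks with affine stabilizers, the stabilizers $H,G$ of $\ell,o$ are reductive, and $\rho$ is induced by $f$. A chart is an \'etale morphism inducing the identity on $G$.
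\item[(A)] $L,X$ are arbitrary derived Artin stacks, possibly higher, and $H=G=1$. A chart is a smooth morphism inducing isomorphisms $H^i(\bL_X|_o)\ra H^i(\bL_A|_p)$ for all $i\le 0$.
\end{itemize}
Charts $[\Spec B/H]\ra L$, taking the base point $q$ to $\ell$, are defined in the same way.
\end{dfn}

\begin{lem}
\label{lchart}
In each situation $X$ has a chart with $A$ minimal of standard form. Given any standard form chart for $X$, there is a chart $[\Spec R/H]\ra L$ on which $f$ is induced by an $H$-equivariant morphism $A\ra R$.
\end{lem}

\begin{proof}
By Lemma \ref{lmin} over $\K$, any affine chart can be made minimal of standard form. Case (S) is then clear.

In (R), Alper, Hall and Rydh \cite[Th.~1.1]{AHR} give an \'etale chart $[\Spec A_0/G]\ra t_0(X)$ inducing the identity on $G$. It extends uniquely to an \'etale morphism $X'\ra X$. Quasicoherent sheaves on $t_0(X')$ have no higher cohomology, so the map $t_0(X')\ra BG$ extends along the Postnikov tower to $X'$. The resulting torsor has affine truncation, and so is affine. Apply the same argument to $L\times_X[\Spec A/G]$, giving $[\Spec R/H]$. This carries two $G$-torsors, one pulled back from $[\Spec A/G]$ and one induced by $\rho$, and they agree over $BH$. Their scheme of isomorphisms is smooth and affine. It has an equivariant section over the truncation after an \'etale base change, by Lemma \ref{lsec} with $Z=\{q\}$, and the section extends along the Postnikov tower as before.

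In (A), start with any smooth $\Spec A\ra X$ through $o$. Choose functions vanishing at $p$ whose differentials give a basis of the cokernel of $H^0(\bL_X|_o)\ra H^0(\bL_A|_p)$. Their derived zero locus is smooth over $X$ near $p$, and is a chart. Do the same for $L$, and use that a smooth morphism has an \'etale local section through any given point.
\end{proof}

\subsection{Shifted symplectic forms and Lagrangians}
\label{s23}

Let $A$ be of standard form or complete, with de Rham algebra $\Om^*_A$. We give $\de a$ {\it internal degree\/} $|a|$, {\it total degree\/} $|a|+1$ and {\it weight\/} $1$. Signs are governed by the total degree, so $\d$ and $\de$ are anticommuting odd derivations. For a derivation $\vartheta$ of $A$, let $i_\vartheta$ be the derivation of $\Om^*_A$ with $i_\vartheta a=0$ and $i_\vartheta\de a=\vartheta a$.

Let $\xi$ run over a basis of the Lie algebra $\fg$ of $G$. Give the dual basis $\ep^\xi$ internal degree $0$, total degree $2$ and weight $1$. The {\it Cartan complex\/} $C_G(A)$ is the completion of $(\Om^*_A\ot\Sym\fg^*)^G$ with respect to weight, with differential
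\begin{equation*}
D=\d_G+\de,\qquad \d_G=\d+\ts\sum_\xi\ep^\xi i_\xi.
\end{equation*}
Write $F^2$ for the part of weight $\ge 2$, and $C(A)$ for the complex with $G=1$. We use the following known facts.
\begin{itemize}
\item[(F1)] $C_G(A)$ is a model for the Hodge-completed de Rham complex of $[\Spec A/G]$, with its filtration, naturally in $(G,A)$. See \cite{PTVV,BBJ} for $G=1$, and \cite{Getz,Yeun} in general.
\item[(F2)] $C(A)$ computes the algebraic de Rham cohomology of $\Spec H^0(A)$, naturally in $A$; see \cite[\S 5.2]{BBJ} and \cite{Bhat}. This vanishes in negative degrees and consists of locally constant functions in degree $0$. For $\K=\C$ it is singular cohomology~\cite{Hart}.
\item[(F3)] If $k<0$ and $A$ is of standard form, every cocycle of total degree $k+2$ in $F^2C(A)$ is exact in $C(A)$ \cite[Prop.~5.7]{BBJ}.
\end{itemize}
Fact (F1) also holds for complete cdgas and all morphisms between them. Indeed, the Cartan complex of a functorial cofibrant resolution maps naturally to $C_G(\hat A)$, and by Definition \ref{dstd} this map is a quasi-isomorphism in each weight.

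The kernel of $C_G(A)\ra C(A)^G$ has a complete filtration with graded pieces $(C(A)\ot\Sym^j\fg^*)^G$ for $j\ge 1$. By (F2) these have cohomology only in total degrees $\ge 2$. Hence
\begin{equation}
H^n(C_G(A))\longrightarrow H^n(C(A))\quad\text{is injective for $n\le 1$.}
\label{einj}
\end{equation}

A $k$-shifted closed 2-form is a cocycle $\om\in F^2C_G(A)$ of total degree $k+2$. An {\it isotropic structure\/} on an equivariant morphism $\al:A\ra B$ is an element $h\in F^2C_H(B)$ of total degree $k+1$ with $Dh=\al_*\om$. Adding an element of $DF^2$ gives an equivalent form or structure. An isotropic structure $h_L$ on $f:L\ra X$ is {\it nondegenerate at\/} $\ell$ if the complex
\begin{equation}
\bT_L|_\ell[1]\op\bT_X|_o\op\bL_L|_\ell[k-1]
\label{etot}
\end{equation}
is acyclic. Here the differential is made of the internal differentials, the derivative of $f$, its adjoint for $\om_X$, and contraction with $h_L$. This is an open condition, and $L$ is {\it Lagrangian\/} if it holds everywhere.

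Finally, let ${\rm Eu}$ be the derivation $a\mapsto|a|a$. On forms of internal degree $n\ne 0$ put $K=\frac1ni_{\rm Eu}$. Then $K$ is equivariant, and
\begin{equation}
\de K+K\de=1,\qquad K^2=0.
\label{eeuler}
\end{equation}

\section{The main results}
\label{s3}

Throughout $k\le 0$. Variables whose degree would not be an integer are absent, and terms containing $\ep^\xi$ occur only in situation (R).

\subsection{`Darboux form' local models}
\label{s31}

\begin{dfn}
\label{ddarb}
Let $A$ be a $G$-cdga, of standard form if $k<0$ and complete if $k=0$, with a $k$-shifted closed 2-form $\om$. We say $A,\om$ are in {\it Darboux form\/} if $A$ has coordinates $x_j,y_j,z_i,b_l$ with
\begin{equation*}
k/2\le|x_j|\le 0,\quad |y_j|=k-|x_j|,\quad |z_i|=k/2,\quad |b_l|<k,\quad \d b_l\in\fm_p^2,
\end{equation*}
and $\om$ is a sum of three invariant terms
\begin{equation}
\om=\ts\sum_j\de y_j\,\de x_j+\om_z+\sum_\xi\de b_\xi\,\ep^\xi.
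\label{eom}
\end{equation}
In (S) there are no $b_l$, and in (R) they are the $b_\xi$, of degree $k-1$. We require
\begin{equation*}
\om_z=\de\bigl(\ha\ts\sum_{i,l}g_{il}z_i\,\de z_l\bigr)\ \text{ if $k<0$},\qquad
\om_z=\ha\sum_{i,l}g_{il}\,\de z_i\,\de z_l\ \text{ if $k=0$},
\end{equation*}
for an invertible matrix $g$ over $A^0$ with $g_{il}=(-1)^{k/2+1}g_{li}$. If $k<0$ we also require $\om=D(\Phi+\phi)$ for some $\Phi,\phi$ of weights $0,1$.

Write $E\subseteq T_pA$ for the span of the $\pd/\pd z_i$, with its bilinear form $g(p)$. A {\it Darboux chart\/} for $(X,\om_X)$ is a chart together with an equivalence between the pullback of $\om_X$ and such an $\om$.
\end{dfn}

Up to signs, this includes the Darboux forms and weak Darboux forms of \cite{BBJ}. For $k=0$ it includes every affine symplectic variety with \'etale coordinates $z_i$, since then $I=0$.

\begin{thm}
\label{tdarb}
Let $(X,\om_X)$ be $k$-shifted symplectic with $k\le 0$. In each of the situations {\rm(S), (R), (A)} there is a Darboux chart at $o$ with $A$ minimal.
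\end{thm}

For $k<0$ this is essentially contained in \cite{BBJ,BBBJ,Park}. Let $A'\subseteq A$ be the sub-cdga obtained by omitting the $b_l$, and $\om'$ the sum of the first two terms of \eqref{eom}. In (R), the part of $D\om=0$ linear in $\ep$ says that $\mu_\xi=\d b_\xi$ satisfies $\de\mu_\xi=i_\xi\om'$. So $\mu$ is a moment map for $(A',\om')$, and the chart is the Hamiltonian reduction $[\mu^{-1}(0)/G]$. For $k=0$, $\om'$ is a symplectic form on the completion of a smooth affine $G$-variety along $\mu^{-1}(0)$.

\subsection{`Lagrangian Darboux form' local models}
\label{s32}

\begin{dfn}
\label{dlag}
Let $A,\om$ be in Darboux form. Let $B$ be an $H$-cdga, of standard form or complete, $\al:A\ra B$ an equivariant morphism preserving base points, and $h$ an isotropic structure on $\al$. We say $B,\al,h$ are in {\it Lagrangian Darboux form\/} if $B$ has coordinates $\ti x_j,t_a,u_j,v_j,w_i,\ti b_l,c_l$ of degrees
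\begin{equation*}
|t_a|=\tfrac k2,\quad \tfrac k2\le|u_j|\le 0,\quad |v_j|=k-1-|u_j|,\quad |w_i|=\tfrac{k-1}2,\quad |c_l|<k-1,
\end{equation*}
with the following properties.
\begin{itemize}
\item[(i)] $\ti x_j=\al(x_j)$ and $\ti b_l=\al(b_l)$. In (S) there are no $c_l$. In (R) they are indexed by a basis $\xi$ of the Lie algebra $\fh$ of $H$, and have degree $k-2$.
\item[(ii)] There are $\ha\dim E$ variables $t_a$, and the matrix $(\pd\al(z_i)/\pd t_a)$ has maximal rank. If $k<0$ we require more precisely a splitting $E=\La'\op\La$ into $H$-invariant Lagrangian subspaces, and an invariant matrix $P$ over $B^0$ with $P^t\al(g)P=g(p)$, such that the $t_a$ are the components of $P^{-1}\al(z)$ along~$\La'$.
\item[(iii)] For an invertible matrix $Q$ over $B^0$ with $Q_{il}=(-1)^{(k+1)/2}Q_{li}$, we have
\begin{equation}
h=\de\psi+\ts\sum_\xi\de c_\xi\,\ep^\xi,\qquad \psi=\sum_jv_j\,\de u_j+\ha\sum_{i,l}Q_{il}w_i\,\de w_l,
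\label{eh}
\end{equation}
where $\psi$ is invariant.
\end{itemize}
\end{dfn}

\begin{prop}
\label{pconv}
In {\rm(S)} and {\rm(R)}, an isotropic structure in Lagrangian Darboux form is nondegenerate near $q$.
\end{prop}

Let $B'\subseteq B$ be obtained by omitting the $\ti b_l,c_l$. For degree reasons it is a sub-cdga containing $\al(A')$, and $\d\de\psi=\al_*\om'$. In (R) the rest of $B$ is determined by $B'$ and the moment map, since $Dh=\al_*\om$ gives
\begin{equation*}
\d\ti b_\xi=\al(\mu_\xi)\quad(\xi\in\fg),\qquad \d c_\xi=-i_\xi\psi-\ti b_{\rho(\xi)}\quad(\xi\in\fh).
\end{equation*}

For odd $k$ there are no $z_i$, and the models for schemes are those of \cite[\S 3.2]{JoSa}. The next example shows that for even $k<0$ our models are still given by one superpotential satisfying a master equation.

\begin{ex}
\label{xgen}
Work in (S) with $k$ even, and suppose first that $k<0$. Choose bases $e_a$ of $\La'$ and $e^a$ of $\La$ which are dual for $g(p)(e^a,e_b)$, and write $\theta=P^{-1}\al(z)=\sum_a(t_ae_a+s_ae^a)$. Put
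\begin{gather}
\Gamma=\ha\ts\sum_{i,l,m}\al(g_{il}z_i)\,\de P_{lm}\,\theta_m,\nonumber\\
\ga=\ts\sum_j\al(y_j)\,\de\ti x_j+\sum_as_a\,\de t_a+\sum_j(\d v_j\,\de u_j+\de v_j\,\d u_j)+\Gamma.
\label{ega}
\end{gather}
Then $\al_*\om_z=\sum_a\de s_a\,\de t_a+\de\Gamma$, so $\de\ga=\al_*\om-\d h=0$. By \eqref{eeuler}, $\ga=\de\Psi$ for a unique $\Psi\in B^k$. Since $\Gamma$ involves only differentials of coordinates of degree $0$, this equation expresses first $s_a,\d u_j$ and then $\al(y_j),\d v_j$ through the partial derivatives of $\Psi$. So $P$ and $\Psi$ determine both $\al$ and the differential of~$B$.

Conversely, fix the graded algebra $B$, its coordinates, $\al|_{A^0}$ and $P$, and take any $\Psi\in B^k$. Use $\ga=\de\Psi$ to define $\al$, and candidates $U_j,V_j$ for $\d u_j,\d v_j$. We get a morphism of graded algebras $A\ot\K[u_j,v_j,\d u_j,\d v_j]\ra B$. It is an immersion of half the dimension, isotropic for the nondegenerate form $\om-\d\sum_j\de v_j\,\de u_j$. Let $\Theta\in A^{k+1}$ be the Hamiltonian of $A$, defined by $i_\d\om=\de\Theta$. Then the differential of the source has Hamiltonian $\Theta+\sum_j\d v_j\,\d u_j$. A Hamiltonian vector field is tangent to a Lagrangian exactly when its Hamiltonian is constant there. As $k+1<0$, we see that $\Psi$ defines a differential on $B$, and hence a model, exactly when
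\begin{equation*}
\al(\Theta)+\ts\sum_jV_jU_j=0.
\end{equation*}
For $k\equiv 2\bmod 4$ these are models of the kind asked for in \cite[Rem.~3.8]{JoSa}.

Now let $k=0$ and $\Spec A=T^*U$, with no $z_i$. Then \eqref{ega} becomes
\begin{equation}
\ga=\ts\sum_j\al(y_j)\,\de\ti x_j+\sum_j\d v_j\,\de u_j,
\label{ega0}
\end{equation}
and models correspond to arbitrary closed 1-forms $\ga$ on $B^0$. The models of \cite[\S 3.4]{JoSa} are those with $B$ of standard form and $\ga$ exact.
\end{ex}

\subsection{A `Lagrangian Neighbourhood Theorem' for \texorpdfstring{$k\le 0$}{k<=0}}
\label{s33}

The following is our main result. Its proof occupies \S\ref{s44}--\S\ref{s46}.

\begin{thm}
\label{tmain}
Let $(X,\om_X)$ be $k$-shifted symplectic with $k\le 0$, let $f:L\ra X$ be a Lagrangian with structure $h_L$, and let $\ell\in L$, in any of the situations {\rm(S), (R), (A)}. Let $A,\om$ be any Darboux chart at $f(\ell)$, for instance one given by Theorem~{\rm\ref{tdarb}}.

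Then there is an $H$-cdga $B$, of standard form if $k<0$ and complete if $k=0$, an equivariant morphism $\al:A\ra B$, and a chart $j$ at $\ell$ in a homotopy commutative diagram
\begin{equation*}
\xymatrix@C=70pt@R=16pt{[\Spec B/H]\ar[r]^(.55)j\ar[d]_{\Spec\al} & L\ar[d]^f\\ [\Spec A/G]\ar[r] & X,}
\end{equation*}
such that $j^*h_L$ is equivalent to an isotropic structure $h$ with $B,\al,h$ in Lagrangian Darboux form. Moreover, the quotient of $\Om^1_B|_q$ by the span of the $\de\ti x_j,\de t_a,\de\ti b_l$ has zero differential.

In particular, for derived schemes $j$ is a Zariski open inclusion for every $k\le 0$.
\end{thm}

\begin{rem}
\label{rmain}
(a) The proof allows any invariant linear change of the $w_i$ over $B^0$. So in (S) we can normalize $Q$ as in \cite[\S 4.6--\S 4.7]{JoSa}. Zariski locally it can be made constant if $k\equiv 1\bmod 4$, and diagonal if $k\equiv 3\bmod 4$.

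(b) There is no such normal form for $k=1$. A Lagrangian in the 1-shifted symplectic point is a symplectic variety, and \eqref{e11} would make its form locally exact. But $\de\log s\,\de\log t$ on $(\C^*)^2$ is not exact on any \'etale neighbourhood, by (H3) in \S\ref{s48}.
\end{rem}

\subsection{The case \texorpdfstring{$k=0$}{k=0}}
\label{s34}

For schemes with $k=0$ we can also minimize the number of variables.

\begin{cor}
\label{czero}
Let $(X,\om)$ be a smooth symplectic $\K$-scheme of dimension $2m$, let $f:L\ra X$ be a Lagrangian derived scheme, let $\ell\in L$, and put $n=\dim H^1(\bT_L|_\ell)$. Then there is a formal completion $\hat V$ of a smooth affine scheme of dimension $m+n$, and an immersion
\begin{equation*}
(\pi,u,\eta):\hat V\longrightarrow X\times T^*\bA^n\quad\text{with}\quad \pi^*\om+\ts\sum_{j=1}^n\de\eta_j\,\de u_j=0,
\end{equation*}
where the $\eta_j$ generate an ideal of definition, with the following property. A Zariski open neighbourhood of $\ell$ is equivalent, as a Lagrangian in $X$, to $\Spec{\mathcal O}(\hat V)[v_1,\ldots,v_n]$ with $\d v_j=\eta_j$ and $h=\sum_j\de v_j\,\de u_j$. No smaller $n$ is possible.
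\end{cor}

Next we ask when $\hat V$ can be replaced by a variety. Let $\K=\C$ and $X=T^*U$, where $U$ is smooth and affine with \'etale coordinates $x_j$, and put $\la=\sum_jy_j\,\de x_j$. For a Lagrangian derived scheme $f:L\ra X$, the cocycle $f^*\la-h_L$ defines the {\it Liouville class\/} in $H^1(t_0(L),\C)$. Up to sign this is the obstruction class of \cite[Th.~3.11]{JoSa}.

\begin{thm}
\label{talg}
In this situation let $\ell\in L$. If one of the following holds on some Zariski (respectively \'etale) neighbourhood of $\ell$, then so does each of the others.
\begin{itemize}
\item[{\bf(a)}] $L$ has a Lagrangian Darboux form with $B$ of standard form. That is, $L$ comes from a closed algebraic 1-form as in \eqref{ega0}.
\item[{\bf(b)}] $f$ has a model $\al:A\ra B$, with $B$ of standard form, on which $h_L$ is equivalent to a structure with only finitely many nonzero terms.
\item[{\bf(c)}] $L$ is equivalent as a Lagrangian to a composition $M_1\times_SM_2$, in the sense of {\rm\cite{Cala}}, where $S$ is a smooth symplectic variety and $M_1\ra X\times\bar S$, $M_2\ra S$ are Lagrangian immersions of smooth varieties.
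\item[{\bf(d)}] The Liouville class is pulled back along a morphism from $t_0(L)$ to a smooth variety.
\end{itemize}
\end{thm}

Here $\bar S$ is $S$ with the opposite form. A longer composition of smooth Lagrangian correspondences is also of the form (c), with $M_2$ a product of diagonals.

\begin{thm}
\label{tcusp}
The curve $L=\{(x,u)\in\C^2:u^2=x^3,\ x\ne 1\}$ has a Lagrangian morphism to $T^*\bA^1$ for which {\bf(a)--(d)} fail on every \'etale neighbourhood of the cusp. In particular, Theorem {\rm\ref{tmain}} is false for $k=0$ if $B$ is required to be of standard form.
\end{thm}

\section{Proofs of the main results}
\label{s4}

\subsection{Making forms strict}
\label{s41}

\begin{lem}
\label{lstrict}
Let $A$ be a complete $G$-cdga. Suppose $\eta\in F^2C_G(A)$ has total degree $\le 2$, and $D\eta$ has pure weight $2$. Then $\eta-D\be$ has pure weight $2$ for some $\be\in F^2C_G(A)$. The same holds for $A$ of standard form if $\eta$ has only finitely many nonzero terms.
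\end{lem}

\begin{proof}
Write $\eta_w$ for the part of weight $w$. An element of weight $\ge 3$ and total degree $\le 2$ has negative internal degree, so \eqref{eeuler} applies to it.

Let $J$ be the ideal of $\Om^*_A\ot\Sym\fg^*$ generated by $I$, $A^{<0}$, $\de A$ and the $\ep^\xi$. The derivations $\d_G$ and $i_{\rm Eu}$ preserve $J$, so $\d_G$ and $K$ preserve its powers. Elements of weight $w$ lie in $J^w$. A monomial of weight $w$ and total degree $n$ has $w$ factors of positive weight and at most $2w-n$ factors from $A^{<0}$. So in fixed weight and total degree, $J^N$ lies in $I^{N-3w+n}$ times a finite $A^0$-module. Hence
\begin{equation*}
\be_w=\ts\sum_{j\ge 0}(-K\d_G)^jK\eta_{w+1+j},\qquad w\ge 2,
\end{equation*}
converges, and $\be_w=K(\eta_{w+1}-\d_G\be_{w+1})$. Put $\theta=\eta-D\be$. For $w\ge 3$ we have
\begin{equation*}
\theta_w=(1-\de K)(\eta_w-\d_G\be_w)=K\de(\eta_w-\d_G\be_w),
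\end{equation*}
so $K\theta_w=0$. Also $\de\theta_w=-\d_G\theta_{w+1}$, as $D\theta$ has weight $2$. Therefore $\theta_w=K\de\theta_w=-K\d_G\theta_{w+1}$. Iterating gives $\theta_w\in J^N$ for all $N$, so $\theta_w=0$.

If $\eta$ has finitely many terms then so do $\be$ and $\theta$, and no completion is needed.
\end{proof}

\begin{prop}
\label{pstrict}
Let $A,B$ be of standard form if $k<0$, and complete if $k=0$.
\begin{itemize}
\item[{\bf(a)}] Every $k$-shifted closed 2-form in $C_G(A)$ is equivalent to one of pure weight $2$. If $k<0$ this may be taken of the form $D(\Phi+\phi)$ with $\Phi,\phi$ of weights $0,1$.
\item[{\bf(b)}] Let $\om$ be such a form. After localizing, every isotropic structure on $\al:A\ra B$ is equivalent to $\de\psi+\sum_\xi\de c_\xi\,\ep^\xi$, where $\psi\in(\Om^1_B)^{k-1}$ is invariant and $c:\fh\ra B^{k-2}$ is equivariant.
\end{itemize}
\end{prop}

\begin{proof}
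For $k=0$ apply Lemma \ref{lstrict}. In (b) the resulting $h$ has negative internal degrees and $\de h=0$, so $h=\de Kh$, which has the stated form.

For $k<0$ we argue as in \cite[Prop.~4.1]{JoSa}. By (F3) and \eqref{einj}, a closed 2-form equals $D(\Phi+\phi+\be)$ with $\be\in F^2$. Then $D(\Phi+\phi)=\de\phi$ is as required in (a). In (b), $h-\al_*(\Phi+\phi)$ is a cocycle of total degree $k+1\le 0$. By (F2) and \eqref{einj}, after localizing it is a constant plus a coboundary. Taking parts of weight $\ge 2$ gives $h\in\de\chi+DF^2$ for some $\chi$ of weight $1$.
\end{proof}

\begin{lem}
\label{lform}
Let $n<0$, and let $\psi\in(\Om^1_B)^n$ be invariant. Denote the coordinates of degree $>n/2$ by $u_j$, and those of degree $n/2$ by $w_i$. After adding $\de$ of an invariant function,
\begin{equation*}
\psi=\ts\sum_ja_j\,\de u_j+\ha\sum_{i,l}Q_{il}w_i\,\de w_l,
\end{equation*}
with $a_j\in B$, $Q_{il}\in B^0$ and $Q_{il}=(-1)^{n/2+1}Q_{li}$.
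\end{lem}

\begin{proof}
If $v$ is a coordinate of degree $<n/2$, the coefficient $a$ of $\de v$ has degree $>n/2$, so it lies in $B^0[u]$. Thus $a\,\de v\mp\de(av)$ is a combination of the $\de u_j$. The coefficient of $\de w_l$ lies in $B^0[u]\op\bigoplus_iB^0w_i$, and its first component is removed in the same way. Finally, if $Q'_{il}=(-1)^{n/2}Q'_{li}$ then $\sum Q'_{il}w_i\,\de w_l$ differs from $\pm\ha\de\sum Q'_{il}w_iw_l$ by a combination of the $\de u_j$. All these operations are equivariant.
\end{proof}

\subsection{Proof of Theorem \ref{tdarb}}
\label{s42}

Take a minimal chart from Lemma \ref{lchart}, and complete it if $k=0$. Choose $\om$ as in Proposition \ref{pstrict}(a), so that $\de\om=0$. The coefficients of $\ep^\xi\ep^{\xi'}$ in $\om$ are $\de$-closed functions of negative degree, so they vanish. The coefficients of $\ep^\xi$ are $\de$-closed 1-forms of internal degree $k-1$. So by \eqref{eeuler} we have $\om=\om'+\sum_\xi\de b_\xi\,\ep^\xi$, where $\om'$ is a $\de$-closed 2-form of internal degree $k$.

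As $A$ is minimal, nondegeneracy of $\om_X$ shows that $\om'|_p$ is a perfect pairing on the part of $T_pA$ in degrees $[0,-k]$. It also shows that the part of $\Om^1_A|_p$ in degrees $<k$ is zero in (S), and has basis $\de b_\xi$ in (R). In (A), let the $b_l$ be the coordinates of degree $<k$. Minimality gives $\d b_l\in\fm_p^2$.

If $k=0$, let the $z_i$ be all the coordinates of degree $0$. If $k<0$, apply Lemma \ref{lform} to $K\om'$. This gives $\om'=\sum_j\de y_j\,\de x_j+\om_z$, where the $x_j$ are the coordinates of degree $>k/2$, the $z_i$ are those of degree $k/2$, and $y_j\in A$. Perfectness means that $g(p)$ is invertible and the $\de y_j$ are a basis of $\Om^1_A|_p$ in degrees $[k,k/2)$. Localizing finishes the proof.\qed

\subsection{Nondegeneracy, and the proof of Proposition \ref{pconv}}
\label{s43}

Let $A,\om$ be a Darboux chart, and let $W\subseteq\Om^1_A|_p$ be the span of the $\de x_j,\de b_l$. This is a subcomplex, since $\d b_l\in\fm_p^2$, and $\d x_j$ involves only the variables $x$ for degree reasons. Suppose $\al:A\ra B$ models $f$ on a chart, that $W\ra\Om^1_B|_q$ is injective, and that $h$ has pure weight $2$. Put $N=\Om^1_B|_q/W$, and let $T=N^*\subseteq T_qB$.

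We have splittings of complexes
\begin{equation*}
\bT_X|_o\simeq\fg^\bullet\op T_pA,\qquad \bT_L|_\ell\simeq\fh^\bullet\op T_qB,
\end{equation*}
where $\fg^\bullet,\fh^\bullet$ lie in negative degrees and have zero differential. They are zero in (S), and are $\fg[1],\fh[1]$ in (R). The derivative of $f$ is the sum of a map $\fh^\bullet\ra\fg^\bullet$ and the derivative of $\Spec\al$. In (S) and (R) the forms in \eqref{etot} are $\om|_p,h|_q$. In (A) we may choose representatives for them which restrict to $\om|_p,h|_q$ on the second summands, as restriction is surjective on cochains. In all cases the symplectic form maps $\fg^\bullet\op\an{\pd/\pd y_j}$ isomorphically onto $W[k]$.

Put $\bar T=\fh^\bullet\op T$. Then \eqref{etot} has the subcomplexes
\begin{align*}
{\mathcal C}_1&=\bar T[1]\op\bigl(\fg^\bullet\op\an{\pd/\pd y_j}\op E\bigr)\op\bL_L|_\ell[k-1],\\
{\mathcal C}_2&=0\op\bigl(\fg^\bullet\op\an{\pd/\pd y_j}\bigr)\op W[k-1].
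\end{align*}
Both ${\mathcal C}_2$ and the quotient of \eqref{etot} by ${\mathcal C}_1$ are cones of isomorphisms. Therefore nondegeneracy at $\ell$ is equivalent to acyclicity of
\begin{equation}
{\mathcal C}_1/{\mathcal C}_2=\bar T[1]\op E\op\bar T^*[k-1].
\label{ered}
\end{equation}
Besides the internal differentials, its differential consists of $h:\bar T\ra\bar T^*[k-1]$, the derivative $Z:T^{-k/2}\ra E$ of $\al(z)$, and the adjoint of $Z$ for $g(p)$.

\begin{proof}[Proof of Proposition {\rm\ref{pconv}}]
Here $\bar T=\an{\pd/\pd t_a}\op T'$, where $h$ is nondegenerate on $T'$ and has kernel $\an{\pd/\pd t_a}$. Cancel the isomorphism $h:T'\ra T'^*[k-1]$ in \eqref{ered} by Gaussian elimination. This leaves a complex $\an{\pd/\pd t_a}\ra E\ra\an{\de t_a}$. Its maps are still $Z$ and its adjoint, because $h$ kills the $\pd/\pd t_a$. It is exact by Definition \ref{dlag}(ii).
\end{proof}

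\subsection{Beginning the proof of Theorem \ref{tmain}}
\label{s44}

Choose $A\ra R$ by Lemma \ref{lchart}. If $k=0$, we apply this lemma and Lemma \ref{lmin} to a standard form cdga whose completion is $A$. In (R) and (A), apply Lemma \ref{lsec}, with the closed subscheme $\{q\}$, to the smooth affine scheme of isometries between $g(p)$ and $g$ over $H^0(R)$. After an \'etale base change we obtain:
\begin{itemize}
\item[$(*)$] there is an invariant matrix $P$ over $H^0(R)$ with $P^tgP=g(p)$ and $P(q)=1$.
\end{itemize}
In (S) we make no base change. We will prove $(*)$ for that case in \S\ref{s45}.

By Lemma \ref{lmin}, replace $R$ by a standard form $B$ such that $W\ra\Om^1_B|_q$ is injective and $N$ has zero differential. Complete $B$ if $k=0$. Extend $\ti x_j=\al(x_j)$ and $\ti b_l=\al(b_l)$ to coordinates on $B$. Call the remaining coordinates $u_j$, $w_i$ or $\bar v_l$, according as their degree is greater than, equal to or less than $(k-1)/2$. By Proposition \ref{pstrict}(b) and Lemma \ref{lform} we may suppose
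\begin{equation}
\begin{split}
h&=\de\psi+\ts\sum_\xi\de c_\xi\,\ep^\xi,\\
\psi&=\ts\sum_ja_j\,\de\ti x_j+\sum_jv_j\,\de u_j+\ha\sum_{i,l}Q_{il}w_i\,\de w_l.
\end{split}
\label{epsi}
\end{equation}
So far $a_j,v_j,c_\xi$ are just elements of $B$. A linear change of the $w_i$ over $B^0$ preserves the shape of \eqref{epsi}, as claimed in Remark \ref{rmain}(a). In (A), let the $c_l$ be those $\bar v_l$ which have degree $<k-1$.

If $k$ is even, write $T_0=T^{-k/2}$. It has basis the $\pd/\pd u_j$ with $|u_j|=k/2$. Define $Y:T_0\ra N^{k/2-1}$ by $Y(\pd/\pd u_j)=\de v_j$.

\begin{lem}
\label{llin}
{\bf(a)} $Q(q)$ is invertible. For each $i<(k-1)/2$ with $i\ne k/2-1$, the classes $\de v_j,\de c_l$ of degree $i$ are a basis of $N^i$.

{\bf(b)} If $k$ is even then $\La=Z(T_0)$ is Lagrangian in $E$, and $(Z,Y):T_0\ra\La\op N^{k/2-1}$ is an isomorphism.
\end{lem}

\begin{proof}
As $\bar T$ has zero differential, the acyclic complex \eqref{ered} is the direct sum of the two-term complexes $h:\bar T^i\ra(\bar T^*)^{i+k-1}$ for $i\ne -k/2,1-k/2$, and, if $k$ is even, the complex
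\begin{equation*}
T_0\xrightarrow{\ (Z,Y,0)\ }E\op N^{k/2-1}\op(N^{k/2-1})^*\xrightarrow{\ (Z^*,0,Y^*)\ }T_0^*,
\end{equation*}
written up to signs. The first kind give (a), by \eqref{epsi}. The last complex shows that $Z^*Z=0$, that $(Z,Y)$ is injective, and that $\dim T_0=\ha\dim E+\dim N^{k/2-1}$. So $\La$ is isotropic, and the injection $T_0\ra\La\op N^{k/2-1}$ forces $\dim\La=\ha\dim E$ and is an isomorphism.
\end{proof}

Two things separate \eqref{epsi} from \eqref{eh}. There are the terms $a_j\,\de\ti x_j$, and if $E\ne 0$ there are too many $v_j$ of degree $k/2-1$ for them to be coordinates.

\subsection{Trivializing the form in the middle degree}
\label{s45}

Here $k$ is even. The form $g$ need not be Zariski locally constant on $X$, but the Lagrangian structure forces it to become so on $L$.

\begin{lem}
\label{lP}
After localizing, and replacing $B$ by a quasi-isomorphic cdga with the same coordinates, there is an invariant matrix $P$ over $B^0$ with $P^t\al(g)P=g(p)$ and $P(q)=1$.
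\end{lem}

\begin{proof}
We first prove $(*)$ in situation (S). Put $R_0=H^0(B)$. The ideal of $\Om^*_B$ generated by $I$, $B^{<0}$ and the $\de\ti x_j$ is preserved by $\d$. The quotient is the free graded commutative $R_0$-algebra on the $\de u_j,\de\bar v_l$. In it write
\begin{equation*}
\de\al(z_i)=\ts\sum_jZ_{ij}\,\de u_j,\qquad \de v_j=\sum_lY_{lj}\,\de\bar v_l,
\end{equation*}
where $|u_j|=k/2$ and $|\bar v_l|=k/2-1$. These matrices over $R_0$ specialize to $Z,Y$ at $q$. The component of $\al_*\om=\d h$ in which both factors have internal degree $k/2$ is
\begin{equation*}
\ha\ts\sum_{i,l}g_{il}\,\de\al(z_i)\,\de\al(z_l)=\sum_l\d(\de\bar v_l)\sum_jY_{lj}\,\de u_j.
\end{equation*}
So the pullback of $g$ by $Z$ vanishes on $\Ker Y$. By Lemma \ref{llin}(b), near $q$ the matrix $Y$ is surjective, $\Ker Y$ is free of rank $\ha\dim E$, and $Z$ is split injective on it. Thus $Z(\Ker Y)$ is a Lagrangian summand of $(R_0\ot E,g)$. As $2$ is invertible, $g$ is hyperbolic near $q$. So is $g(p)$, and hence the two are isometric near $q$. Composing with a constant isometry gives $P(q)=1$.

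Now $(*)$ holds in all cases, and we must lift $P$ from $R_0$ to $B^0$. If $k<0$, apply Lemma \ref{lsec} and the comment after it to the scheme of isometries over $B^0$. If $k=0$, take any invariant lift $P$. Then $S=g(p)^{-1}P^t\al(g)P$ is self-adjoint for $g(p)$ and congruent to $1$ modulo $I$. Replace $P$ by $PS^{-1/2}$, defined by the binomial series.
\end{proof}

\subsection{Thickening, and completing the proof}
\label{s46}

Choose an invariant Lagrangian complement $\La'$ to $\La$ in $E$, with basis $e_a$. One exists because Lagrangian complements form an affine space on which the reductive group $H$ acts. If $k$ is odd then $E=\La'=0$.
\medskip

\noindent{\bf Step 1: enlarging $B$.} Let $t_a$ be variables of degree $k/2$, transforming so that $t=\sum_at_ae_a$ is invariant. Let $r_j$ be variables with the same degrees and transformation law as the $y_j$. Define
\begin{equation*}
B_2=B[\si_a,t_a]\ \subseteq\ B_1=B[\si_a,t_a,\tau_j,r_j],\qquad \d\si_a=t_a,\quad\d\tau_j=r_j.
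\end{equation*}
If $k=0$ we use power series in $t_a,r_j$, so that $B_1,B_2$ are complete. The inclusions $B\subseteq B_2\subseteq B_1$ are quasi-isomorphisms, and so is the map $B_1\ra B$ killing the new variables.

Let $\ka$ be the $B$-linear derivation of $B_1$ with $\ka t_a=\si_a$, $\ka r_j=\tau_j$ and $\ka\si_a=\ka\tau_j=0$. Then $\ka^2=0$, and $\nu=\d\ka+\ka\d$ is the derivation counting the new variables. We let $\nu$ act on forms too, and write $\nu^{-1}$ for its inverse on terms containing at least one new variable.
\medskip

\noindent{\bf Step 2: lifting $\al$.} We define an equivariant lift $\al_1:A\ra B_1$ of $\al$ by
\begin{equation}
\begin{aligned}
\al_1(x_j)&=\ti x_j, & \al_1(y_j)&=\al(y_j)+r_j+\nu^{-1}\ka\,\al_1(\d y_j),\\
\al_1(z)&=\al(z)+\zeta(t),\quad & \al_1(b_l)&=\ti b_l+\nu^{-1}\ka\,\al_1(\d b_l),
\end{aligned}
\label{eal1}
\end{equation}
by descending induction on degree, where $\zeta$ is as follows.

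If $k<0$, put $\zeta(t)=Pt$, and $\al_1=\al$ on $A^0$.

If $k=0$ then \eqref{eal1} defines $\al_1$ on $A^0$ by Taylor's formula. As $\de\om_z=0$, the $g_{il}$ are killed by $\pd/\pd x_j$ and $\pd/\pd y_j$. Their Taylor expansions at $\al$ in the $z$ directions give a closed 2-form $\varpi=\ha\sum g_{il}(\al+\zeta)\,\de\zeta_i\,\de\zeta_l$ on $B^0[[\zeta]]$, relative to $B^0$. There is an equivariant substitution $\varphi(\zeta)=\zeta+O(\zeta^2)$ over $B^0$ such that $\varphi^*\varpi$ is the constant term $\varpi_0$ of $\varpi$. This is the usual formal Darboux argument. If the lowest nonconstant term $\varpi_n$ has coefficients of degree $n$, then its contraction with $\frac1{n+2}\sum\zeta_i\,\pd/\pd\zeta_i$ is an invariant primitive of it, and moving $\zeta$ by the $\varpi_0$-dual vector field removes $\varpi_n$. Put $\zeta(t)=\varphi(Pt)$.

We check that $\al_1$ commutes with $\d$. This is clear on $x_j,z_i$, since $\al_1=\al$ in degrees $>k/2$ and $\d\zeta(t)=0$. For $a=y_j$ or $b_l$, the element $\al_1(\d a)$ is $\d$-closed by induction, so
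\begin{equation*}
\d\,\nu^{-1}\ka\,\al_1(\d a)=\nu^{-1}\nu\,\al_1(\d a)=\al_1(\d a)-\al(\d a),
\end{equation*}
as required. Since $\ka^2=0$, we also have
\begin{equation}
\ka\al_1(x_j)=0,\qquad\ka\al_1(y_j)=\tau_j,\qquad\ka\al_1(b_l)=0.
\label{eka}
\end{equation}

For degree reasons, $\al_{1*}\om_z$ involves only $B^0$ and the variables $\ti x_j,u_j,t_a$. It has no terms in $\de t_a\,\de t_{a'}$, by the choice of $\zeta$ and because $P\La'$ is isotropic for $\al(g)$. Hence
\begin{equation}
\al_{1*}\om_z=\ts\sum_{a,j}\de t_a\,M_{aj}\,\de u_j+\sum_{a,j}\de t_a\,M'_{aj}\,\de\ti x_j+(\text{terms without $\de t$}),
\label{eM}
\end{equation}
with $M_{aj},M'_{aj}\in B_2$. At $q$ we have
\begin{equation}
M_{aj}(q)=g(p)\bigl(e_a,Z(\pd/\pd u_j)\bigr)\ \text{ if $|u_j|=k/2$},\qquad M_{aj}(q)=0\ \text{ otherwise.}
\label{eMq}
\end{equation}

\noindent{\bf Step 3: lifting $h$.} The form $\om_1=\al_{1*}\om$ is killed by $\de$ and by $\d_H$, and its part without new variables is $\al_*\om$. Checking on generators gives
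\begin{equation*}
\d_Hi_\ka-i_\ka\d_H=i_\nu,\qquad \de i_\nu+i_\nu\de=\nu.
\end{equation*}
Put $\chi=\nu^{-1}i_\ka\om_1$. Then $\de\,\d_H\chi=\nu^{-1}\de i_\nu\om_1=\om_1-\al_*\om$. Therefore $h_1=h-\de\chi$ satisfies $Dh_1=\om_1$. The map $B_1\ra B$ takes $\al_1,h_1$ to $\al,h$, so $B_1,\al_1,h_1$ is another model for the same chart and isotropic structure.

By \eqref{eom}, \eqref{eka} and \eqref{eM},
\begin{equation*}
\chi=\ts\sum_j(\tau_j+a'_j)\,\de\ti x_j+\sum_jv'_j\,\de u_j,
\end{equation*}
where $a'_j=\nu^{-1}\sum_a\si_aM'_{aj}$ and $v'_j=\nu^{-1}\sum_a\si_aM_{aj}$ lie in $B_2$.
\medskip

\noindent{\bf Step 4: removing the terms in $\de\ti x_j$.} Define a cdga retraction $B_1\ra B_2$ by
\begin{equation*}
\tau_j\longmapsto a_j-a'_j,\qquad r_j\longmapsto\d(a_j-a'_j).
\end{equation*}
For $k=0$ this makes sense on power series, since $\d(a_j-a_j')\in\d B_2^{-1}$. It is equivariant, since $\tau_j,a_j,a'_j$ all transform dually to $\ti x_j$. It is a quasi-isomorphism, being left inverse to one. Let $\al_2,h_2$ be the images of $\al_1,h_1$. Then
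\begin{equation}
h_2=\de\bigl(\ts\sum_j(v_j-v'_j)\,\de u_j+\ha\sum_{i,l}Q_{il}w_i\,\de w_l\bigr)+\sum_\xi\de c_\xi\,\ep^\xi.
\label{eh2}
\end{equation}

\noindent{\bf Step 5: the coordinates.} We have $\al_2(x_j)=\ti x_j$. As $\d b_l\in\fm_p^2$ and $\ka$ preserves $\fm_q^2$, the elements $\al_2(b_l)$ and $\ti b_l$ have the same differential at $q$. The quotient of $\Om^1_{B_2}|_q$ by $W$ and the $\de t_a$ is $N\op\an{\de\si_a}$, and it has zero differential. By \eqref{eMq}, $\de v'_j$ vanishes at $q$ unless $|u_j|=k/2$, and in that case the class of $\de(v_j-v'_j)$ is
\begin{equation*}
Y(\pd/\pd u_j)-\ts\sum_ag(p)\bigl(e_a,Z(\pd/\pd u_j)\bigr)\,\de\si_a.
\end{equation*}
Since $g(p)$ pairs $\La'$ perfectly with $\La$, Lemma \ref{llin}(b) shows that these classes are a basis of $N^{k/2-1}\op\an{\de\si_a}$. With Lemma \ref{llin}(a), we see that after localizing
\begin{equation*}
\ti x_j,\quad t_a,\quad u_j,\quad v_j-v'_j,\quad w_i,\quad \al_2(b_l),\quad c_l
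\end{equation*}
are coordinates on $B_2$, and $Q$ is invertible. So conditions (i) and (iii) of Definition \ref{dlag} hold, by \eqref{eh2}.

At $q$ the matrix $\pd\al_2(z)/\pd t$ is the inclusion of $\La'$ in $E$. For $k=0$ this gives (ii) after localizing. For $k<0$, replace the $t_a$ by the components along $\La'$ of $P^{-1}\al_2(z)=P^{-1}\al(z)+t$. This gives (ii), and does not change their differentials at $q$ modulo $W$, because $Z(T_0)=\La$. Thus $B_2,\al_2,h_2$ have all the properties in Theorem \ref{tmain}.\qed

\subsection{Proof of Corollary \ref{czero}}
\label{s47}

Run the proof above with \'etale coordinates $z_1,\ldots,z_{2m}$ on $X$, and no $x_j,y_j$. Then $W=0$, so $B$ is minimal, $I\subseteq\fm_q^2$ and $\dim N^{-1}=n$. By Lemma \ref{llin}(b) there are $m+n$ coordinates $u_j$. Choose them so that the $\pd/\pd u_j$ span $\Ker Y$ for $j\le m$, and span $\Ker Z$ for $j>m$. Write $v'_j=\sum_a\si_a\bar M_{aj}(t)$ with $\bar M_{aj}\in B^0[[t]]$. By \eqref{eMq}, $\bar M_{aj}(q)=0$ for $j>m$, and after localizing the square matrix $\bar M=(\bar M_{aj})_{j\le m}$ is invertible.

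The map $s\mapsto(v_1,\ldots,v_m)\bar M(\d s)^{-1}$ on row vectors $s\in(B^{-1})^m$ is an $I$-adic contraction, because $\d(I^NB^{-1})\subseteq I^{N+1}$. Let $s$ be its fixed point, and define a retraction $B_2\ra B$ by $\si_a\mapsto s_a$, $t_a\mapsto\d s_a$. It kills $v_j-v'_j$ for $j\le m$. For $j>m$ the images of $v_j-v'_j$ have the same differentials at $q$ as $v_j$, so they are coordinates of degree $-1$. The image of $\al_2(z)$ is congruent to $\al(z)$ modulo $I$, so its derivative in $u_1,\ldots,u_m$ has rank $m$ at $q$.

After localizing we therefore have a Lagrangian Darboux form on $B$, with $u_1,\ldots,u_m$ in the role of the $t_a$, and $n$ pairs $u_j,v_j$. Let $\hat V$ be the formal spectrum of $B^0$, and $\eta_j=\d v_j$. Condition (ii) says that $(\pi,u,\eta)$ is an immersion, and $\d h=\al_*\om$ says that it is isotropic. Finally, for any such presentation $H^1(\bT_L|_\ell)$ is a quotient of the span of the $\pd/\pd v_j$, so $n$ is minimal.\qed

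\subsection{Proofs of Theorems \ref{talg} and \ref{tcusp}}
\label{s48}

We use the following results of Deligne \cite{Del2,Del3} on complex varieties $Y$.
\begin{itemize}
\item[(H1)] The cohomology of varieties, and the relative cohomology of morphisms, carry functorial mixed Hodge structures compatible with long exact sequences. Morphisms of mixed Hodge structures are strict for the filtrations $W_\bullet$ and $F^\bullet$.
\item[(H2)] The Hodge types $(i,j)$ of $H^1(Y)$ satisfy $0\le i,j\le 1$.
\item[(H3)] Let $Y$ be smooth, with a projective normal crossings compactification $Y^c$. Then $H^2(Y)$ has weights $\ge 2$, and $W_2H^2(Y)$ is the image of $H^2(Y^c)$. Logarithmic $j$-forms on $Y^c$ are closed, and map isomorphically to $F^jH^j(Y,\C)$.
\end{itemize}

\begin{proof}[Proof of Theorem {\rm\ref{talg}}]
It is enough to treat Zariski neighbourhoods, since we may replace $L$ by an \'etale neighbourhood. Write $L_0=t_0(L)$. Clearly (a) implies (b).

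(b)$\Rightarrow$(d). By the last part of Lemma \ref{lstrict} and \eqref{eeuler} we may take $h=\de\psi$. Then the Liouville class is represented by $\al_*\la-h+D\psi=\al_*\la+\d\psi$, which is a closed 1-form on the smooth variety $\Spec B^0$.

(d)$\Rightarrow$(a). Locally the class is $\varphi^*[\be]$, for a morphism $\varphi:L_0\ra Y$ to a smooth affine variety and a closed algebraic 1-form $\be$ on $Y$. Choose $B$ as in \S\ref{s44}, but do not complete it. By Lemma \ref{lsec} we may assume that $\varphi$ extends over $\Spec B^0$. Then $\al_*\la-h-\varphi^*\be$ is exact in $C(B)$ by (F2). Taking parts of weight $\ge 2$ shows that $h$ is equivalent to some $\de\psi$. The rest of \S\ref{s44} and \S\ref{s46} needs no completion, since $E=0$ and $A$ is polynomial in the $y_j$.

(a)$\Rightarrow$(c). Take $S=\Spec\C[u_j,\eta_j]$ with the form $-\sum_j\de\eta_j\,\de u_j$, and $M_1=\Spec B^0$ with $\eta_j=\d v_j$. Let $M_2$ be the zero section. Its Lagrangian structure is unique up to equivalence, and is modelled by $\C[u_j,\eta_j,v_j]$ with $\d v_j=\eta_j$ and $\sum_j\de v_j\,\de u_j$. So the composition is modelled by $B,\al,h$.

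(c)$\Rightarrow$(d). We may take $S,M_1,M_2$ affine. Let $\Pi=H^2(S,M_1\amalg M_2;\Q)$, and let $\Pi'$ be its image in $H^2(S,\Q)$. The square defining $L$ gives a morphism of mixed Hodge structures
\begin{equation*}
\Pi\longrightarrow H^2(L_0,L_0\amalg L_0;\Q)\cong H^1(L_0,\Q).
\end{equation*}
The form $\om_S$, with its primitives $\la$ on $M_1$ and $0$ on $M_2$, defines a class in $\Pi\ot\C$. Its image is the difference of the two primitives over $L_0$. The second of these is $h_L$, by the definition of composition, so the image is the Liouville class up to sign. We get an induced morphism
\begin{equation*}
\Delta:\Pi'\longrightarrow H^1(L_0,\Q)\big/\bigl(\text{images of }H^1(M_1,\Q),\,H^1(M_2,\Q)\bigr),
\end{equation*}
whose complexified image contains the Liouville class.

By (H1)--(H3), $\Delta(\Pi')=\Delta(W_2\Pi')$, and this is pure of type $(1,1)$. The preimage of $W_2\Pi'$ in $H^2(S^c,\Q)$ is a polarizable Hodge structure, so it is semisimple, and it surjects onto $\Delta(\Pi')$. Hence $\Delta(\Pi')$ is spanned by the images of finitely many rational $(1,1)$-classes on $S^c$. By the Lefschetz theorem these are rational multiples of Chern classes of line bundles, so they vanish on a Zariski open neighbourhood of the image of $\ell$ in $S$. Replace $S$ by this neighbourhood, and $M_1,M_2,L$ by its preimages. By functoriality of $\Delta$, the Liouville class now lies in the image of $H^1(M_1\times M_2,\C)$.
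\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tcusp}}]
Let $R=\C[x,u,(1-x)^{-1}]$ and $s=u^2-x^3$, and let $\hat R$ be the $s$-adic completion of $R$. The normalization $\ti L=\bA^1\setminus\{\pm1\}\ra L$, $t\mapsto(t^2,t^3)$, is a homeomorphism. The de Rham complex of $\hat R$ computes $H^*(L,\C)$ by \cite{Hart}. So there is a closed 1-form $\ga$ on $\hat R$ whose pullback to $\ti L$ is cohomologous to $\de t/(1+t)$.

The map $\pd/\pd u:R\ra R$ is surjective. So by adding $\de$ of an element of $R$ to $\ga$, we can arrange that
\begin{equation*}
\ga=a\,\de x+s'\,\de u,\qquad s'\equiv s\bmod s^2.
\end{equation*}
Then $s'$ is $s$ times a unit of $\hat R$, so $B=\hat R[v]$ with $\d v=s'$ is a complete cdga with $\Spec B\simeq L$. Define $\al:\C[x,y]\ra B$ by $x\mapsto x$, $y\mapsto a$, and put $h=\de v\,\de u$. This is in Lagrangian Darboux form by \eqref{ega0}, for any base point, and so is Lagrangian by Proposition \ref{pconv}. Its Liouville class is that of $\al_*\la-h+D(v\,\de u)=\ga$.

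Suppose (d) holds on an \'etale neighbourhood $L'$ of the cusp, for a morphism $L'\ra Y$. We may take $L'$ and $Y$ affine. Put $\ti L'=L'\times_L\ti L$, and let $\varphi:\ti L'\ra Y$ be the composite. The form $\de t/(1+t)$ is logarithmic on $\ti L'$, so its class lies in $F^1$. It also lies in the image of $\varphi^*$. By (H1) and (H3) there is a logarithmic 1-form $\be$ on $Y$ with
\begin{equation*}
\varphi^*\be=\de t/(1+t)
\end{equation*}
in cohomology, and hence, by (H3) again, as forms. At the point above the cusp, where $t=0$, the derivative of $\ti L'\ra L'$ is zero. So the left hand side vanishes there, and the right hand side does not. This contradiction shows that (d) fails, and then (a)--(c) fail by Theorem \ref{talg}.
\end{proof}

\end{document}
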